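# Transforms of separating ideals in arbitrary dimension and on singular surfaces

Claude

*Autonomous unpublished manuscript*

**0. Introduction.** Two points $\alpha,\beta$ of the real spectrum of a ring $A$ determine the *separating ideal* $I=\langle\alpha,\beta\rangle$, generated by the elements that change sign between them. Madden [M] introduced it to give a local form of the Pierce–Birkhoff conjecture. Suppose that $(A,\mathfrak m)$ is local, that $I\subsetneq\mathfrak m$, and that both points lift to a quadratic transform $(B,\mathfrak n)$. One wants to compare the transform $T(I)\subseteq B$ with the separating ideal $P$ of the lifted points. Alvis, Johnston and Madden [AJM, Theorem 4.7] proved that $T(I)=P$, and that $P$ determines $I$, when $A$ is regular of dimension two with real closed residue field.

We prove a transformation formula for every noetherian ring and every center of blowing up that is not contained in $I$ (Theorem 2.1). For a quadratic transform with $\mathfrak mB=xB$, it reads
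$$x^{-d}IB\ \subseteq\ P\ \subseteq\ x^{-s}(I\cap\mathfrak m^s)B .$$
Here $d$ is the order of $I$, and $s$ is an Artin–Rees number of $I$ computed modulo $x$. In a two-dimensional regular local ring one may take $s=d$, so the outer terms coincide. We then determine how much of the exact formula survives in higher dimension and on singular surfaces.

* Let $A$ be regular of dimension $n$, and suppose $I$ has finite base locus on the blow-up, as is automatic for $n=2$. Then
$$\mathfrak m^{r}P\subseteq T(I)\subseteq P,\qquad r=\max\{0,\ (n-2)(d-1)-1\}.$$
The exponent is optimal for every $n$ and $d$ (Corollary 3.2 and Example 3.a). Theorem 3.1 gives a sharp bound for all $\mathfrak m$-primary $I$, with no hypothesis on the base locus.
* In dimension three no exact formula can exist. Neither of $I$ and $P$ determines the other, even when $\alpha$ is fixed and $I$ is finitely supported (Example 3.b).
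* Let $A$ be a normal surface singularity of geometric genus $p_g$, let $I$ be $\mathfrak m$-primary, and let $B$ be the common center of the two points on a resolution. If $P\subsetneq\mathfrak n$ and the exceptional factor of $IB$ does not change sign, then
$$\mathfrak n^{p_g}P\subseteq T(I)\subseteq P .$$
This exponent is optimal for every value of $p_g$ (Theorem 4.2 and Example 4). In particular, the exact formula extends to all rational surface singularities, over any residue field (Proposition 5.2).

The closest earlier results concern regular rings of dimension two. Lucas, Madden, Schaub and Spivakovsky [LMSS, Proposition 3.3.2] treat the transformation formula there without assuming the residue field real closed. Madden and Schwartz [MS] compare separating ideals of orderings and of valuations, and Wagner [W] uses the formula to prove the Pierce–Birkhoff conjecture for smooth surfaces. In higher dimension, [AJM, Lemma 3.2 and Example 3.e] gives the inclusion $T(I)\subseteq P$, shows that it can be strict, and suggests that this is connected with a lack of finite support. Example 3.b shows that finite support does not restore equality. The Pierce–Birkhoff conjecture itself is now known to be false in general [LLR], and we claim no new case of it.

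Section 1 contains the sign argument which takes the place of Zariski's factorization theory. Section 2 proves the general formula. Sections 3 and 4 treat regular rings and singular surfaces, and Section 5 collects further cases in which the formula is exact.

**1. Separating ideals and ring extensions.** We use the notation of [AJM]. For $\alpha\in\operatorname{Spec}_rA$, let $A(\alpha)$ be the ordered fraction field of $A/\operatorname{supp}\alpha$. The convex hull $V_\alpha$ of the image of $A$ in this field is a valuation ring, with valuation $v_\alpha$. An ideal $J$ is an *$\alpha$-ideal* if $a\in J$ and $v_\alpha(b)\ge v_\alpha(a)$ imply $b\in J$. The $\alpha$-ideals form a chain, whose largest proper member is the *center* of $\alpha$. Put
$$S(\alpha,\beta)=\{a\in A\mid a(\alpha)\ge0\ge a(\beta)\}.$$
This set generates $\langle\alpha,\beta\rangle$. An element *changes sign* if it lies in $\pm S(\alpha,\beta)$. Thus an element that does not change sign is nonzero, with the same sign, at both points. We quote the following from [M]; see [AJM, Proposition 2.1].

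**Proposition 1.1:** *The ideal $\langle\alpha,\beta\rangle$ is an $\alpha$-ideal and a $\beta$-ideal. An ideal containing it is an $\alpha$-ideal if and only if it is a $\beta$-ideal.*

In particular, points with different centers have the unit ideal as their separating ideal. Separating ideals commute with any localization to which both points lift, since denominators can be taken to be squares.

Now let $A\to B$ be a ring homomorphism, and let $\alpha',\beta'\in\operatorname{Spec}_rB$ lie over $\alpha,\beta$. Write $I=\langle\alpha,\beta\rangle$ and $P=\langle\alpha',\beta'\rangle$, and denote contraction by $\cap A$. Call $B$ *bounded* if for each $b\in B$ there is $c\in A$ with $|b|\le c$ at both $\alpha'$ and $\beta'$. This holds when $\alpha'$ and $\beta'$ are given by $A$-algebra maps $B\to V_\alpha$ and $B\to V_\beta$: from bounds $c_1,c_2$ at the two points we obtain the common bound $1+c_1^2+c_2^2$.

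**Lemma 1.2:** *Suppose $B$ is bounded. If $f\in A$ is congruent modulo $IB$ to an element of $B$ that changes sign, then $f\in I$. In particular, $IB\cap A=I$.*

*Proof.* Replacing $f$ by $-f$ if necessary, write $f=g+\sum b_ia_i$ with $g\in S(\alpha',\beta')$, $b_i\in B$ and $a_i\in S(\alpha,\beta)$. Choose $c_i\in A$ with $|b_i|\le c_i$ at both points. Then
$$f+\sum c_ia_i=g+\sum(b_i+c_i)a_i$$
is nonnegative at $\alpha'$ and nonpositive at $\beta'$. The left side comes from $A$, so it lies in $I$. Hence $f\in I$. ∎

The next lemma adapts the idea of [AJM, Lemma 4.6]. It will supply the inverse half of the transformation formula.

**Lemma 1.3:** *Let $A\to(B,\mathfrak n)$ be a local homomorphism of noetherian local rings inducing an isomorphism of residue fields. Suppose $B$ is bounded and $\alpha',\beta'$ are centered at $\mathfrak n$. If $J\subseteq A$ is an ideal with $JB=zP$, where $z\in B$ does not change sign, then $J\subseteq I$.*

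*Proof.* Let $g_1,\dots,g_m\in S(\alpha',\beta')$ generate $P$, and put $g=\sum g_i$. Let $h$ be one of $g,\ g+g_1,\dots,g+g_m$. Elements of $\mathfrak n$ have absolute value less than $1$ at both points, so $h+\mathfrak nP\subseteq S(\alpha',\beta')$.

Since $B=A+\mathfrak n$, we have $zP=J+z\mathfrak nP$. Hence some $f\in J$ maps into $z(h+\mathfrak nP)$. This $f$ changes sign, so $zh\in IB+z\mathfrak nP$. The elements $h$ generate $P$, and Nakayama's lemma gives $zP\subseteq IB$. Thus $J\subseteq IB\cap A=I$. ∎

**2. Blowing up.** In this section $A$ is any noetherian ring, $I=\langle\alpha,\beta\rangle$, and $\mathfrak a$ is an ideal not contained in $I$. Choose $x\in\mathfrak a$ of least $v_\alpha$-value. Then $x\notin I$, because $I$ is an $\alpha$-ideal. So $x$ does not change sign, and we may take it positive at both points.

The smallest $\beta$-ideal containing $x$ contains $I$. By 1.1 it is an $\alpha$-ideal, and therefore it contains $\mathfrak a$. Thus $x$ also has least $v_\beta$-value in $\mathfrak a$. It follows that
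$$A'=A[\mathfrak a/x]\subseteq A[1/x]$$
maps to both $V_\alpha$ and $V_\beta$. These maps define lifts $\alpha',\beta'\in\operatorname{Spec}_rA'$, and $A'$ is bounded. Consider the increasing sequence of ideals
$$T_j=x^{-j}(I\cap\mathfrak a^j)A'\qquad(j\ge0).$$

Define $s(I,x)$ to be the least integer $s\ge0$ such that
$$I\cap\mathfrak a^{j+1}\ \subseteq\ \mathfrak a\,(I\cap\mathfrak a^j)+x\,\mathfrak a^j\qquad\text{for all }j\ge s.\tag{$*$}$$
It exists by the Artin–Rees lemma. The term $x\mathfrak a^j$ can make it far smaller than the usual Artin–Rees number.

**Theorem 2.1:** *If $I\subseteq\mathfrak a^d$ and $s\ge s(I,x)$, then*
$$T_d\ \subseteq\ \langle\alpha',\beta'\rangle\ \subseteq\ T_s .$$
*Consequently*
$$x^s\langle\alpha',\beta'\rangle\ \subseteq\ IA'\ \subseteq\ x^d\langle\alpha',\beta'\rangle .$$
*If $s(I,x)\le d$, then $\langle\alpha',\beta'\rangle=x^{-d}IA'$ and $I=x^d\langle\alpha',\beta'\rangle\cap A$.*

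*Proof.* The ideal $T_d$ is generated by the elements $a/x^d$ with $a\in S(\alpha,\beta)$. These change sign, which gives the first inclusion.

For the second, let $g\in A'$ change sign. Call an integer $j\ge s$ *admissible* if there is $h\in\mathfrak a^j$ with
$$g\equiv h/x^j\pmod{T_s}.$$
All large $j$ are admissible, by the definition of $A'$. For any such $j$ and $h$ we have $h\equiv x^jg\pmod{IA'}$, because $x^jT_s\subseteq IA'$. As $x^jg$ changes sign, Lemma 1.2 shows that $h\in I\cap\mathfrak a^j$.

Suppose $j>s$. Iterating $(*)$ gives
$$I\cap\mathfrak a^j\subseteq\mathfrak a^{j-s}(I\cap\mathfrak a^s)+x\mathfrak a^{j-1}.$$
Write $h=b+xh_1$ accordingly. Then $b/x^j\in T_s$, so $g\equiv h_1/x^{j-1}\pmod{T_s}$, and $j-1$ is admissible. By descent, $s$ is admissible. The corresponding $h$ lies in $I\cap\mathfrak a^s$, and hence $g\in T_s$.

The remaining assertions follow from $x^sT_s\subseteq IA'=x^dT_d$ and $IA'\cap A=I$. ∎

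**3. Regular local rings.** Let $(A,\mathfrak m,k)$ be regular local of dimension $n\ge2$. Assume that $\alpha$ and $\beta$ are centered at $\mathfrak m$ and that $0\ne I\subsetneq\mathfrak m$. The field $k$ is ordered by $\alpha$, so it is infinite. Put $d=\operatorname{ord}I$.

Take $\mathfrak a=\mathfrak m$ in Section 2. The localization $B$ of $A'$ at the center of $\alpha'$ is the quadratic transform of $A$ along $\alpha$, and it does not depend on $x$. The transform of a nonzero ideal $J$ is $T(J)=x^{-\operatorname{ord}J}JB$. Put $P=\langle\alpha',\beta'\rangle B$. This is the separating ideal of the lifts to $B$ when $B$ is also the transform along $\beta$, and it is $B$ otherwise. So $P$ does not depend on $x$ either.

**Theorem 3.1:** *Let $f_1,\dots,f_{n-1}\in I$ have orders $d_1\le\dots\le d_{n-1}$, and suppose their leading forms are a regular sequence in $\operatorname{gr}_{\mathfrak m}A$. Put*
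$$\sigma=\max\Big\{d_{n-1},\ \sum_{i=1}^{n-1}(d_i-1)\Big\}.$$
*Then $T(I)\subseteq P\subseteq T(I\cap\mathfrak m^\sigma)$. In particular, $\mathfrak m^{\sigma-d}P\subseteq T(I)$.*

Such elements exist whenever $\operatorname{ht}I\ge n-1$, since the ideal of leading forms has the same height as $I$.

*Proof.* The elements of $\mathfrak m$ whose $v_\alpha$-value is not least give a proper subspace of $\mathfrak m/\mathfrak m^2$. Since $k$ is infinite, we may choose $x$ of least value so that the leading forms of $x,f_1,\dots,f_{n-1}$ are a system of parameters. The quotient of $\operatorname{gr}_{\mathfrak m}A$ by these forms has Hilbert series $\prod_i(1+t+\dots+t^{d_i-1})$, so it vanishes in degrees above $\sigma$. By Nakayama's lemma,
$$\mathfrak m^{j+1}=x\mathfrak m^j+\sum_i f_i\,\mathfrak m^{j+1-d_i}\qquad(j\ge\sigma).\tag{1}$$
Also $f_i\mathfrak m^{j-d_i}\subseteq I\cap\mathfrak m^j$ for $j\ge\sigma$. Hence $s(I,x)\le\sigma$. The ideal $I\cap\mathfrak m^\sigma$ has order $\sigma$, so the theorem follows from 2.1. ∎

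We say that $I$ has *finite base locus* if the leading forms of its elements of order $d$ define a finite subscheme of $\mathbf P^{n-1}_k$. This always holds when $n=2$. It also holds when $I$ is *finitely supported* in the sense of [L3], that is, when its iterated transform is proper at only finitely many infinitely near points.

**Corollary 3.2:** *If $I$ has finite base locus, then*
$$\mathfrak m^rP\subseteq T(I)\subseteq P,\qquad r=\max\{0,\ (n-2)(d-1)-1\}.$$
*In particular, $T(I)=P$ and $I=x^dP\cap A$ if $n=2$, if $d=1$, or if $(n,d)=(3,2)$.*

*Proof.* Taking general linear combinations, we may use $d_1=\dots=d_{n-1}=d$ in 3.1. Then $\sigma-d=r$. Finally, $IB\cap A=I$ because $I$ is an $\alpha$-ideal and $B$ maps to $V_\alpha$. ∎

If $T(I)=P\neq B$ and $B$ has residue field $k$, Lemma 1.3 shows that $I$ is the largest ideal of $A$ with transform $P$. In dimension two this is the formula $W(P)=I$ of [AJM, Theorem 4.7.b].

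For the examples, let $A$ be a real polynomial ring localized at the origin. An *arc* is a local $\mathbf R$-algebra map $A\to\mathbf R[[t]]$. It defines a point of $\operatorname{Spec}_rA$ by taking $t$ positive and infinitesimal, and the associated valuation is $\operatorname{ord}_t$.

Fix a monomial arc $\alpha$ whose exponents have greatest common divisor $1$, and use these exponents as weights. Put $\mathfrak p=\operatorname{supp}\alpha$ and
$$I(\mu)=\{f\in A\mid\operatorname{ord}_tf(\alpha)\ge\mu\}.$$
Every large integer is the weight of a monomial, so the ideals $I(\mu)$ are distinct for large $\mu$. In a polynomial belonging to $I(N)$, the part of weight less than $N$ lies in $\mathfrak p$. Hence, for each $c$,
$$I(N)\subseteq\mathfrak p+\mathfrak m^c\qquad\text{for all large }N.\tag{2}$$

**Lemma 3.3:** *Fix $c\ge 0$ and let $N$ be sufficiently large. If $\beta$ is an arc congruent to $\alpha$ modulo $t^N$, then $\mathfrak p\subseteq\langle\alpha,\beta\rangle\subseteq I(N)$. If moreover $\mu=\min_{h\in\mathfrak p}\operatorname{ord}_th(\beta)$ is at most $N+c$, then $\langle\alpha,\beta\rangle=I(\mu)$.*

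*Proof.* Elements of $\mathfrak p$ change sign, and an element outside $I(N)$ has the same leading term on both arcs. This proves the first assertion.

By (2), any $f\in I(N)$ can be written $h+g$ with $h\in\mathfrak p$ and $g\in\mathfrak m^{c+1}$. Then $g(\beta)\equiv g(\alpha)\pmod{t^{N+c}}$, so $f(\beta)\equiv f(\alpha)\pmod{t^\mu}$. Therefore $\langle\alpha,\beta\rangle\subseteq I(\mu)$.

Conversely, $\langle\alpha,\beta\rangle$ is a $\beta$-ideal containing $\mathfrak p$. It therefore contains a monomial of weight $\mu$; such a monomial exists because $\mu\ge N$. Being an $\alpha$-ideal, it contains $I(\mu)$. ∎

**Examples 3.**

**a.** *The bounds in 2.1, 3.1 and 3.2 are sharp, even up to integral closure.* Let $n\ge3$ and $2\le d_1\le\dots\le d_{n-1}$, so that $\sigma=\sum(d_i-1)$. Put $D_0=1$, $D_i=d_1\cdots d_i$ and $e=D_{n-1}-1$. Let $\alpha$ be the arc
$$x=t^e,\qquad y_i=t^{e+D_{i-1}}\quad(1\le i\le n-1).$$
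Its support $\mathfrak p$ contains
$$f_i=y_i^{d_i}-x^{d_i-1}y_{i+1}\ \ (i<n-1),\qquad f_{n-1}=y_{n-1}^{d_{n-1}}-x^{d_{n-1}}y_1,\qquad f_n=\prod_iy_i^{d_i-1}-x^{\sigma+1}.$$
The ideal $(x,f_1,\dots,f_n)$ has colength $D_{n-1}-1=e$. So does $(x)+\mathfrak p$, since $A/\mathfrak p$ is a localized numerical semigroup ring and $x(\alpha)=t^e$. Thus $\mathfrak p=(f_1,\dots,f_n)+x\mathfrak p$, and the $f_i$ generate $\mathfrak p$ by Nakayama's lemma. The leading forms of $f_1,\dots,f_{n-1}$ are a regular sequence, as they reduce to the $y_i^{d_i}$ modulo $x$.

Obtain $\beta$ from $\alpha$ by adding $t^N$ to $y_1$, with $N$ large. Then $\mathfrak p\subseteq I\subseteq\mathfrak p+\mathfrak m^{\sigma+1}$. The ideal $I$ has order $d_1$, and it is $\mathfrak m$-primary because $f_n(\beta)\ne0$. The ring $B$ has parameters $x$ and $y_i'=y_i/x$. The element
$$g=f_n/x^\sigma=\prod_i(y_i')^{d_i-1}-x$$
vanishes at $\alpha'$, so it lies in $P$.

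Setting every $y_i'$ equal to zero maps $B$ onto $\mathbf R[x]_{(x)}$. It sends $IB$ to $(x^{\sigma+1})$ and $x^{\sigma-1}g$ to $-x^\sigma$. Hence $x^{\sigma-1}P$ is not contained in the integral closure of $IB$. So $s(I,x)=\sigma$, and this number cannot be lowered in 2.1 or 3.1. Taking all $d_i=d$ shows that $r$ in 3.2 is optimal. In particular, the list of pairs $(n,d)$ in that corollary is complete.

**b.** *Neither of $I$ and $P$ determines the other, even for finitely supported $I$.* Let $n=3$, and let $\alpha$ be the arc $(x,y,z)=(t^{21},t^{23},t^{26})$. Since $\mathbf R[y,z]/(y^5,z^5,y^3z^3)$ has length $21$, the argument just used gives
$$\mathfrak p=(y^5-x^3z^2,\ \ z^5-x^4y^2,\ \ y^3z^3-x^7).$$
The ring $B$ has parameters $x$, $Y=y/x$, $Z=z/x$, and $\alpha'$ is the monomial arc $(t^{21},t^2,t^5)$. Its support is $(w,u)$, where $w=Z^2-Y^5$ and $u=x-Y^3Z^3$. The three generators of $\mathfrak p$ become $-x^5w$, $x^5(Z^3w-Y^2u)$ and $-x^6u$. Therefore
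$$\mathfrak pB=x^5\,(w,\ Y^2u,\ u^2).\tag{3}$$

For large $N$, define two arcs on $B$, and restrict them to $A$:
$$\begin{aligned}\beta_N:&\quad Y=t^2,\quad Z=t^5,\quad x=t^{21}+t^N;\\ \gamma_N:&\quad Y=t^2,\quad Z=t^5+t^{N-5},\quad x=Y^3Z^3.\end{aligned}$$
On $\beta_N$ we have $w=0$ and $\operatorname{ord}_tu=N$. On $\gamma_N$ we have $u=0$ and $\operatorname{ord}_tw=N$. Both arcs agree with $\alpha$ modulo $t^{N-5}$. Apply Lemma 3.3 with $c=114$ in $A$ and in $B$, and write $I'(\mu)$ for the corresponding ideals of $B$. Using (3), we find
$$\langle\alpha,\beta_N\rangle=I(N+109),\qquad\langle\alpha,\gamma_N\rangle=I(N+105),\qquad\langle\alpha',\beta_N'\rangle=\langle\alpha',\gamma_N'\rangle=I'(N).$$
So $\beta_N$ and $\gamma_N$ give the same $P$ and different ideals $I$, while $\beta_N$ and $\gamma_{N+4}$ give the same $I$ and different ideals $P$.

It remains to see that $I=I(\mu)$ is finitely supported for large $\mu$. By (2), $I=\mathfrak p+\mathfrak q$ with $\mathfrak q\subseteq\mathfrak m^{12}$. In the following steps the contributions $\mathfrak q_1,\mathfrak q_2,\mathfrak q_3$ of $\mathfrak q$ have orders at least $7,5,3$.

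1. The leading forms $y^5-x^3z^2$ and $z^5$ have only one common zero, namely $B$. The transform there is $(Z^2-Y^5,\,Y^2u,\,u^2)+\mathfrak q_1$, in the parameters $Y,Z,u$.
2. The forms $Z^2$ and $u^2$ have only one common zero. It has parameters $Y$, $Z_2=Z/Y$, $u_2=u/Y$, and the transform there is $(Z_2^2-Y^3,\,Yu_2,\,u_2^2)+\mathfrak q_2$.
3. Again there is only one common zero. It has parameters $Y$, $Z_3=Z_2/Y$, $u_3=u_2/Y$, and the transform there is $(Z_3^2-Y,\,u_3)+\mathfrak q_3$.

The last ideal contains a power of $x$, and $x\equiv Z_3^{21}$ modulo $(Z_3^2-Y,u_3)$. So it has the form $(a,b,Z_3^m)$ for regular parameters $a,b,Z_3$. Such an ideal has a single chain of $m$ base points. Thus $I$ is finitely supported.

Notice also that $T(I)$ has order $2$, whereas $P$ contains the parameter $u$. So even the integral closure of $T(I)$ differs from $P$.

**4. Two-dimensional normal rings.** Let $(A,\mathfrak m,k)$ be a two-dimensional normal noetherian local domain, and let $X\to\operatorname{Spec}A$ be a proper birational morphism with $X$ regular. Such a resolution exists if $A$ is excellent [L2]. It is an isomorphism away from $\mathfrak m$, and $H^0(X,\mathcal O_X)=A$. The *geometric genus* $p_g$ is the length of $H^1(X,\mathcal O_X)$, and $A$ has a *rational singularity* if $p_g=0$; see [L1]. All lengths are taken over $A$.

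Assume that $\alpha,\beta$ are centered at $\mathfrak m$, that neither has support $\mathfrak m$, and that $I=\langle\alpha,\beta\rangle$ is $\mathfrak m$-primary. By the valuative criterion, $V_\alpha$ and $V_\beta$ have centers $p$ and $q$ on $X$. Removing the divisorial part of $I\mathcal O_X$, write
$$I\mathcal O_X=\mathcal L\,\mathcal T,$$
where $\mathcal L$ is an invertible ideal and $\mathcal O_X/\mathcal T$ is supported at finitely many closed points. These are the *base points* of $I$ on $X$.

When $p=q$, put $(B,\mathfrak n)=\mathcal O_{X,p}$, $\mathcal L_p=zB$ and $T(I)=\mathcal T_p$. Thus $IB=zT(I)$. The local maps from $B$ to $V_\alpha$ and $V_\beta$ define lifts $\alpha',\beta'$ centered at $\mathfrak n$, and $B$ is bounded. As before, $P=\langle\alpha',\beta'\rangle$.

Let $\mathfrak n_+$ be the ideal generated by the elements of $\mathfrak n$ that are nonnegative at both points. It contains $\mathfrak n^2$, which is generated by squares since $2$ is a unit. If $P\subsetneq\mathfrak n$, then $\mathfrak n_+=\mathfrak n$, because $\mathfrak n\setminus P$ generates $\mathfrak n$.

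The cohomological estimate in the next proof is a standard one; compare [OWY].

**Lemma 4.1:** *The cokernel $Q$ of $H^0(X,\mathcal L)\to H^0(X,\mathcal L/I\mathcal O_X)$ has length at most $p_g$.*

*Proof.* The module $Q$ embeds in $H^1(X,I\mathcal O_X)$. Since $k$ is infinite, some nonzero $f\in I$ generates $I\mathcal O_X$ at the generic point of every exceptional curve. The support of $I\mathcal O_X/f\mathcal O_X$ is then proper and quasi-finite over $A$, hence affine. So this quotient has no $H^1$, and multiplication by $f$ maps $H^1(X,\mathcal O_X)$ onto $H^1(X,I\mathcal O_X)$. ∎

**Theorem 4.2:**

a) *The stalks of $\mathcal O_X/\mathcal T$ at points other than $p$ have total length at most $p_g$. The same holds with $q$ in place of $p$.*

b) *If $p=q$ and $z$ does not change sign, then $\mathfrak n_+^{\,p_g}P\subseteq T(I)\subseteq P$.*

c) *If $p=q$ and $z$ changes sign, then $\mathfrak n_+^{\,p_g}\subseteq T(I)$.*

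*Proof.* The module $H^0(X,\mathcal L/I\mathcal O_X)$ is the direct sum of its stalks. Suppose $f\in H^0(X,\mathcal L)\subseteq A$ has zero image in the stalk at $p$. Then $f\in I\mathcal O_{X,p}$, so $v_\alpha(f)\ge v_\alpha(I)$ and $f\in I$. Hence the sum of the other stalks embeds in $Q$. This proves (a), the case of $q$ being symmetric.

Now let $p=q$. We claim that if $h\in B$ and $zh$ changes sign, then $\mathfrak n_+^{\,p_g}h\subseteq T(I)$. Put $m=p_g$, and let $u_1,\dots,u_m\in\mathfrak n$ be nonnegative at both points. The elements
$$w_j=zh\,u_1\cdots u_j\qquad(0\le j\le m)$$
all change sign. The $A$-module $zB/(IB+H^0(X,\mathcal L))$ is a quotient of $Q$, so it has length at most $m$. Let $M_j$ be its submodule generated by $w_j,\dots,w_m$, and put $M_{m+1}=0$. Then $M_j=M_{j+1}$ for some $j\le m$.

For $i>j$ we have $w_i\in\mathfrak nw_j$. So there are $\varepsilon\in\mathfrak n$ and $f\in H^0(X,\mathcal L)\subseteq A$ with
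$$(1-\varepsilon)w_j\equiv f\pmod{IB}.$$
The unit $1-\varepsilon$ is positive at both points, so the left side changes sign. Lemma 1.2 gives $f\in I$. Therefore $w_j$, and with it $w_m$, lies in $IB=zT(I)$. This proves the claim.

Part (c) is the claim with $h=1$. If $z$ does not change sign, the claim applies to every $h\in S(\alpha',\beta')$, which gives the first inclusion of (b). The second holds because $a/z$ changes sign for each $a\in S(\alpha,\beta)$. ∎

**Example 4.** *The exponent $p_g$ is optimal for every value $g\ge1$.* Let $C$ be a smooth, projective, geometrically connected real curve of genus $g$ with a real point. It has infinitely many real points, so we can choose one, $p$, that is not a Weierstrass point. Take $e\ge g+1$, and put $L=\mathcal O_C((e+g)p)$.

Let $A$ be the local ring at the vertex of $R=\bigoplus_{j\ge0}H^0(C,L^j)$. The total space of $L^{-1}$ gives a resolution $X$ with exceptional curve $C$. Since $\deg L>2g-2$, we have $p_g=\sum_{j\ge0}h^1(C,L^j)=g$.

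The ring $B=\mathcal O_{X,p}$ has parameters $x$, a fiber coordinate, and $y$, a uniformizer on $C$. Choose a homogeneous basis of $R$ whose elements have the form $s_{j,i}=x^jy^i\epsilon_{j,i}$, where $\epsilon_{j,i}\in\mathcal O_{C,p}$ takes the value $1$ at $p$, with at most one element for each pair $(j,i)$. The Weierstrass gaps at $p$ are $1,\dots,g$. So for $j=1$ the exponents $i$ that occur are $0,\dots,e-1$ and $e+g$, and for $j=2$ they include $0,\dots,g$.

Using the completion $\mathbf R[[x,y]]$ of $B$, define
$$\alpha:(x,y)=(t^e,t),\qquad\beta:(x,y)=(2t^e,t).$$
Elements of $B$ of $t$-order less than $e$ do not change sign, and $2x-3y^e$ does. Hence $P=(x,y^e)\subsetneq\mathfrak n$.

The element $s_{j,i}$ has leading term $t^{je+i}$ at $\alpha$ and $2^jt^{je+i}$ at $\beta$. The basis elements of order less than $2e+g$ are $1$, the $s_{1,i}$ with $i<e$, and the $s_{2,i}$ with $i<g$. Their orders are distinct. So no element of $R$, and hence none of $A$, with $v_\alpha$-value less than $2e+g$ changes sign.

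On the other hand, $4s_{1,e+g}-3s_{2,g}$ has leading terms $t^{2e+g}$ at $\alpha$ and $-4t^{2e+g}$ at $\beta$. It is divisible exactly once by $x$. Thus $I$ is $\mathfrak m$-primary, $v_\alpha(I)=2e+g$, and we may take $z=x$, which does not change sign. It follows that $v_\alpha(T(I))=e+g$. The element $y^{g-1}x$ of $\mathfrak n^{g-1}P$ has value $e+g-1$, so it is not even integral over $T(I)$.

**5. Applications.** We record two further classes for which the transformation formula is an equality. The first allows any dimension and any order.

**Proposition 5.1:** *In Theorem 3.1, suppose that all $d_i$ equal $d$ and that $I\subseteq(f_1,\dots,f_{n-1})+\mathfrak m^{\sigma+1}$. Then $T(I)=P$ and $I=x^dP\cap A$.*

*Proof.* Choose $x$ as in the proof of 3.1, and put $F=(f_1,\dots,f_{n-1})$. The inclusion in $(*)$ is already known for $j\ge\sigma$. Let $d\le j<\sigma$. Since the leading forms of the $f_i$ are a regular sequence, $F\cap\mathfrak m^{j+1}=F\mathfrak m^{j+1-d}$. Together with (1), this gives
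$$I\cap\mathfrak m^{j+1}\subseteq(F\cap\mathfrak m^{j+1})+\mathfrak m^{\sigma+1}\subseteq F\mathfrak m^{j+1-d}+x\mathfrak m^j .$$
So $s(I,x)\le d$, and 2.1 applies. ∎

The second extends both halves of [AJM, Theorem 4.7] to rational singularities.

**Proposition 5.2:** *In the setting of Section 4, suppose $A$ has a rational singularity.*

a) *If $p=q$ and $z$ does not change sign, then $I$ has no base point on $X$ away from $p$, and*
$$T(I)=P,\qquad I=zP\cap A.$$
*If in addition $B$ has residue field $k$, then $I$ is the largest ideal $J\subseteq A$ such that $JB=z_1P$ for some $z_1\in B$ that does not change sign.*

b) *In every other case $I\mathcal O_X$ is invertible.*

c) *If $k$ is real closed and $I$ has a base point on $X$, its transform there is a simple complete ideal.*

*Proof.* Put $p_g=0$ in Theorem 4.2. By part (a) of that theorem, a base point must equal both $p$ and $q$. When $p=q$, parts (b) and (c) give $T(I)=P$ if $z$ does not change sign, and $T(I)=B$ if it does. The statements that recover $I$ from $P$ are Lemmas 1.2 and 1.3.

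For (c), the residue field at the base point is a finite ordered extension of $k$, so it equals $k$. The transform is $P$, which is complete because it is a valuation ideal. Finally, a proper separating ideal of two points centered at the maximal ideal of a two-dimensional regular local ring with real closed residue field is simple [AJM, Lemma 4.5]. ∎

Example 4 shows that rationality cannot be dropped from 5.2. We have not determined which individual non-rational singularities still satisfy the exact formula.
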